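\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hafnians of hyperbolic matrices]
{The van der Waerden and Tverberg problems for hafnians of hyperbolic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider symmetric doubly stochastic matrices with zero diagonal and exactly one positive eigenvalue. We prove that, for every $k\geq 2$, the total weight of the matchings with $k$ edges is uniquely minimized by the normalized adjacency matrix of the complete graph. This settles the hyperbolic case of Friedland's analogues for hafnians of the van der Waerden and Tverberg conjectures. We also find the best constants in the comparison between the hafnian of a hyperbolic matrix and its capacity.
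\end{abstract}

\maketitle

\section{Introduction}

Van der Waerden's conjecture, proved by Egorychev \cite{Ego} and Falikman \cite{Fal}, says that the permanent of a doubly stochastic matrix is smallest when all the entries are equal. Soon afterwards Friedland \cite{Fr82} proved Tverberg's conjecture, which is the same statement for the sum of the subpermanents of a given order. These are theorems about matchings in weighted bipartite graphs. For graphs that are not bipartite the permanent is replaced by the hafnian, and much less is known.

For a symmetric $d\times d$ matrix $A=(a_{ij})$ and $0\leq k\leq d/2$, put
\[
\haf_k(A)=\sum_{M}\prod_{\{i,j\}\in M}a_{ij},
\]
where $M$ runs over the sets of $k$ disjoint pairs in $\{1,\dots,d\}$. When $d=2n$, the \emph{hafnian} of $A$ is $\haf(A)=\haf_n(A)$. The diagonal plays no role in these sums, so one takes it to be zero. The natural candidate for a doubly stochastic minimizer is then
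\[
K_d=\frac{J-I}{d-1},
\]
where $J$ is the matrix of ones. Friedland \cite{Fr11} studied the corresponding analogues of the van der Waerden and Tverberg conjectures, that is, the inequalities
\begin{equation}\label{question}
\haf_k(A)\geq \haf_k(K_d)=\frac{d!}{(d-2k)!\,k!\,2^k\,(d-1)^k}.
\end{equation}

Some hypothesis on $A$ is needed, because two disjoint triangles have no perfect matching. It is not even enough to ask that $A$ be a convex combination of perfect matchings, as one sees from the cubic graphs of Cygan, Pilipczuk and \v{S}krekovski \cite{CPS}. The class for which Friedland did obtain a bound of the expected order consists of the matrices with exactly one positive eigenvalue, which we call \emph{hyperbolic}. Using the capacity method of Gurvits \cite{Gur}, see also \cite{FG}, he showed that for such matrices
\[
\haf(A)\geq\Big(\frac{n-1}{n}\Big)^{(n-1)n}\sim \sqrt{e}\,e^{-n},
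\qquad\text{whereas}\qquad
\haf(K_{2n})\sim\sqrt{2e}\,e^{-n}.
\]
A recent inequality between permanents and hafnians \cite{PH} gives, for the doubly stochastic matrices to which it applies, the bound $(2n-1)!!/(2n)^n\sim\sqrt2\,e^{-n}$. That bound is attained by $J/(2n)$, whose diagonal is not zero. Neither estimate reaches \eqref{question}.

Here we prove \eqref{question} for all hyperbolic doubly stochastic matrices with zero diagonal, for every $d$ and every $k$. We also show that $K_d$ is the only case of equality when $k\geq2$. We make no claim about the minimum over matrices that are not hyperbolic.

The plan of the proof is that of Egorychev: a first order condition at a minimizer, in the spirit of London \cite{Lon}, is played against an inequality of Alexandrov--Fenchel type, and this shows that rows of a minimizer may be averaged. The passage from perfect matchings to matchings with $k$ edges uses bordered matrices, as in \cite{Fr82}. The difficulty is the zero diagonal, which is destroyed when two rows and the two corresponding columns are averaged in the usual way. We therefore set aside the edge joining the two indices and apply the Alexandrov--Fenchel inequality to the other edges only. This leaves one error term for each edge. All these terms have the same sign, and a count of the edges in a perfect matching shows that their sum is zero.

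Five sections follow. Section 2 collects what we need about hafnians, hyperbolic matrices and stable polynomials. In Section 3 we prove two general inequalities for hafnians of hyperbolic matrices. In Section 4 we study the minimizers, and in Section 5 we deduce \eqref{question} with its case of equality. Section 6 contains applications to capacity, to points on a sphere and to negatively dependent random pairs.

\section{Preliminaries}

This section fixes the notation and records some elementary facts. All matrices are real and symmetric. We write $\mathbf 1$ for the vector of ones, $e_i$ for the coordinate vectors and $\|A\|^2=\sum_{i,j}a_{ij}^2$.

\subsection{Hafnians}

For $i\neq j$, let $A(i,j)$ be the matrix obtained from $A$ by deleting the rows and the columns $i$ and $j$. The hafnian of the empty matrix is $1$. To a matrix $B$ of even size we attach the symmetric bilinear form
\[
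\langle u,v\rangle_B=\sum_{r\neq s}u_rv_s\haf(B(r,s)).
\]

Let $W=(w_{ab})$ have even size at least $4$, and fix $i\neq j$. Let $w_i$ and $w_j$ be the rows $i$ and $j$ of $W$, with the coordinates $i$ and $j$ removed. A perfect matching either contains $\{i,j\}$ or matches $i$ and $j$ to two other indices. Hence
\begin{equation}\label{expansion}
\haf(W)=w_{ij}\haf(W(i,j))+\langle w_i,w_j\rangle_{W(i,j)}.
\end{equation}

\subsection{Hyperbolic matrices}

\begin{defi}
A symmetric matrix is \emph{hyperbolic} if its entries are nonnegative and it has at most one positive eigenvalue, counted with multiplicity. We denote by $\mathcal H_d$ the set of hyperbolic doubly stochastic $d\times d$ matrices with zero diagonal.
\end{defi}

The number of positive eigenvalues is the largest dimension of a subspace on which the quadratic form is positive definite. So it does not increase when we pass to a principal submatrix, replace $A$ by $T^{\top}AT$, or subtract a positive semidefinite matrix. Limits of hyperbolic matrices are hyperbolic.

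We call $A\in\mathcal H_d$ \emph{bipartite} if $A=(J-\varepsilon\varepsilon^\top)/d$ for some $\varepsilon\in\{-1,1\}^d$ with $\sum_i\varepsilon_i=0$. This is the normalized adjacency matrix of a complete bipartite graph with two equal parts.

\begin{lem}\label{basic}
Let $d\geq 3$.
\begin{enumerate}
\item A symmetric doubly stochastic $d\times d$ matrix $A$ is hyperbolic if and only if
\begin{equation}\label{domination}
x^\top Ax\leq \frac1d\Big(\sum_{i=1}^d x_i\Big)^2\qquad\text{for all }x\in\mathbb R^d.
\end{equation}
In particular, $\mathcal H_d$ is compact and convex, and it contains $K_d$.
\item If $A\in\mathcal H_d$ is not bipartite, then $I+A$ is invertible and $\|A\|^2<2$.
\item If $d$ is even and $A\in\mathcal H_d$, then $\haf(A)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $A\mathbf 1=\mathbf 1$, both conditions say that $A$ is negative semidefinite on $\mathbf 1^\perp$.

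(2) The eigenvalues of $A$ on $\mathbf 1^\perp$ are nonpositive, and their sum is $-1$ because $\tr A=0$. If one of them is $-1$, the others vanish and $A=J/d-vv^\top$ for a unit vector $v\perp\mathbf 1$. The zero diagonal gives $v_i^2=1/d$, so $A$ is bipartite. Otherwise they all lie in $(-1,0]$, and the sum of their squares is less than $1$. Both claims follow.

(3) Taking $x=e_i+e_j$ in \eqref{domination} gives $a_{ij}\leq 2/d$. Thus every vertex has degree at least $d/2$ in the graph of positive entries of $A$. By Dirac's theorem \cite{Dir} such a graph has a Hamiltonian cycle, and hence a perfect matching.
\end{proof}

\begin{rem}
Let $d$ be even and $A\in\mathcal H_d$. By \eqref{domination}, the total weight of the edges leaving a set $S$ is at least $|S|(d-|S|)/d$. This exceeds $1$ when $3\leq|S|\leq d-3$. By Edmonds' description of the perfect matching polytope \cite{Edm}, $A$ is then a convex combination of perfect matchings. So $\mathcal H_d$ is exactly the hyperbolic part of the polytope considered in \cite{Fr11}.
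\end{rem}

\subsection{Stable polynomials}

A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. Products of stable polynomials are stable. The \emph{multiaffine part} of a polynomial is obtained by deleting all monomials that are divisible by the square of a variable.

We use two results of Choe, Oxley, Sokal and Wagner \cite{COSW}. They are stated there for the right half-plane, which makes no difference for homogeneous polynomials.

\begin{prop}\label{stable}
\begin{enumerate}
\item Let $A\neq 0$ be symmetric with nonnegative entries. The polynomial $z^\top Az$ is stable if and only if $A$ is hyperbolic.
\item The multiaffine part of a homogeneous stable polynomial is stable or identically zero.
\end{enumerate}
\end{prop}

\section{Inequalities for hafnians}

The two inequalities of this section hold at every hyperbolic matrix, and not only at the minimizers.

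\subsection{An Alexandrov--Fenchel inequality}

The first one is a reverse Cauchy--Schwarz inequality, of the kind familiar from the theory of stable and Lorentzian polynomials \cite{BH}.

\begin{prop}\label{AF}
Let $B$ be a hyperbolic matrix of size $2m\geq2$ with zero diagonal. For all vectors $u,v$ with nonnegative entries,
\[
\langle u,v\rangle_B^2\geq\langle u,u\rangle_B\,\langle v,v\rangle_B.
\]
\end{prop}

\begin{proof}
Let $H$ be the matrix of the form $\langle\cdot,\cdot\rangle_B$. Its diagonal is zero and $h_{rs}=\haf(B(r,s))$ for $r\neq s$. We claim that $H$ is hyperbolic.

This is clear if $m=1$ or $H=0$. Otherwise $B\neq0$, and $q(z)=\sum_{r<s}b_{rs}z_rz_s$ is stable by Proposition \ref{stable}. The multiaffine part of $q^{m-1}$ is
\[
f(z)=(m-1)!\sum_{r<s}h_{rs}\prod_{t\neq r,s}z_t .
\]
It is nonzero, and hence stable. The map $z\mapsto-1/z$ preserves the upper half-plane, so
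\[
z_1\cdots z_{2m}\,f(-1/z_1,\dots,-1/z_{2m})=(m-1)!\sum_{r<s}h_{rs}z_rz_s
\]
is stable too. The claim now follows from Proposition \ref{stable}.

The Gram matrix of $u$ and $v$ with respect to $H$ has nonnegative diagonal. If its determinant were positive, it would be positive definite, and $H$ would have two positive eigenvalues.
\end{proof}

\subsection{The maximum of the hafnian}

The second inequality is elementary. We will use it to exclude bipartite minimizers.

\begin{prop}\label{upper}
Let $A\in\mathcal H_d$ and $2\leq k\leq d/2$. Then
\[
\haf_k(A)\leq\frac1{k!}\prod_{l=0}^{k-1}\frac{(d-2l)^2}{2d},
\]
with equality if and only if $A$ is bipartite. In particular, $\haf(A)\leq n!/n^n$ when $d=2n$.
\end{prop}

\begin{proof}
Let $M$ be a matching with $l$ edges and let $U$ be the set of indices that it leaves uncovered. Applying \eqref{domination} to the indicator vector of $U$, we get
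\[
\sum_{\{i,j\}\subset U}a_{ij}\leq\frac{(d-2l)^2}{2d}.
\]
We multiply by the weight of $M$ and sum over $M$. Each matching with $l+1$ edges then appears $l+1$ times on the left, so
\begin{equation}\label{ratio}
(l+1)\haf_{l+1}(A)\leq\frac{(d-2l)^2}{2d}\haf_l(A).
\end{equation}
Iterating \eqref{ratio} gives the bound.

If equality holds, then \eqref{ratio} is an equality for $l=1$. For $M=\{\{i,j\}\}$ the total weight inside $U$ is $d/2-2+a_{ij}$, and this equals $(d-2)^2/(2d)$ only when $a_{ij}=2/d$. So every nonzero entry of $A$ is $2/d$. Then $\|A\|^2=2$, and $A$ is bipartite by Lemma \ref{basic}. Conversely, a bipartite matrix of size $2n$ has $\haf_k(A)=\binom nk^2k!/n^k$, which is the stated bound.
\end{proof}

\section{Minimizers can be averaged}

Throughout this section we fix $2\leq k\leq d/2$ and put
\[
s=d-2k,\qquad N=d+s.
\]
Thus $N$ is even and $N\geq4$. Let $\mathcal H_{d,s}$ be the set of matrices $W\in\mathcal H_N$ such that $w_{ab}=0$ whenever $a,b>d$. This set is compact and convex, and it is invariant under permutations of the first $d$ indices. When $k=d/2$ it is just $\mathcal H_d$.

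We begin by writing $\haf_k$ as a hafnian on $\mathcal H_{d,s}$. For $A\in\mathcal H_d$ define the $N\times N$ matrix
\[
\widehat A=\frac1d\begin{pmatrix}2kA&J_{d\times s}\\ J_{s\times d}&0\end{pmatrix}.
\]

\begin{lem}\label{border}
If $A\in\mathcal H_d$, then $\widehat A\in\mathcal H_{d,s}$ and
\[
\haf(\widehat A)=\frac{s!}{d^{s}}\Big(\frac{2k}{d}\Big)^k\haf_k(A).
\]
\end{lem}

\begin{proof}
All the rows of $\widehat A$ have sum $1$, because $2k+s=d$. By \eqref{domination}, the quadratic form of $\widehat A$ is nonpositive on the hyperplane $x_1+\dots+x_d=0$ of $\mathbb R^N$. So $\widehat A$ is hyperbolic.

A perfect matching with nonzero weight matches the last $s$ indices with $s$ of the first $d$, and it matches the remaining $2k$ indices among themselves. Each matching of $\{1,\dots,d\}$ with $k$ edges extends in this way in $s!$ ways, which gives the formula.
\end{proof}

Now let $W$ be any minimizer of the hafnian on $\mathcal H_{d,s}$, and put $h=\haf(W)$. By Lemma \ref{basic} and its proof, we have $h>0$ and $w_{ij}\leq2/N<1$ for all $i,j$.

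\begin{lem}\label{invertible}
The matrix $I+W$ is invertible.
\end{lem}

\begin{proof}
The graph of positive entries of $\widehat K_d$ contains a triangle, so $\widehat K_d$ is not bipartite. By Proposition \ref{upper}, its hafnian is strictly smaller than that of a bipartite matrix of size $N$. Hence $W$ is not bipartite, and Lemma \ref{basic} applies.
\end{proof}

The next lemma is the first order condition. Given $i\neq j$, we use the truncated rows $w_i,w_j$ of \eqref{expansion}, and we abbreviate $\langle\cdot,\cdot\rangle_{W(i,j)}$ to $\langle\cdot,\cdot\rangle$.

\begin{lem}\label{first order}
For all distinct $i,j\leq d$,
\[
\langle w_i,w_i\rangle\geq(1-w_{ij})h\qquad\text{and}\qquad\langle w_j,w_j\rangle\geq(1-w_{ij})h .
\]
\end{lem}

\begin{proof}
By symmetry it is enough to prove the second inequality. Let $E$ be the matrix with entries $E_{il}=E_{li}=w_{jl}$ for $l\notin\{i,j\}$, and with all other entries zero. For $t\geq0$ put $T=I+te_je_i^\top$. Since $w_{jj}=0$, we have
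\[
W+tE=T^\top WT-2tw_{ij}\,e_ie_i^\top .
\]
Therefore $W+tE$ is hyperbolic. Its diagonal is zero, and so is its last $s\times s$ block, because $i\leq d$. Passing from $W$ to $W+tE$ replaces $w_i$ by $w_i+tw_j$ and does not change $w_j$, $w_{ij}$ or $W(i,j)$. So \eqref{expansion} gives
\begin{equation}\label{linear}
\haf(W+tE)=h+t\langle w_j,w_j\rangle .
\end{equation}

Next we restore the row sums by a diagonal scaling. Consider the equations
\begin{equation}\label{scaling}
\sum_{b=1}^N e^{u_a+u_b}(w_{ab}+tE_{ab})=1,\qquad a=1,\dots,N.
\end{equation}
They hold at $u=0$, $t=0$, and their Jacobian with respect to $u$ at this point is $I+W$. By Lemma \ref{invertible} and the implicit function theorem, they have a smooth solution $u(t)$ near $t=0$, with $u(0)=0$. Differentiating \eqref{scaling} at $t=0$ and summing over $a$, we obtain
\begin{equation}\label{cost}
\sum_{a=1}^Nu_a'(0)=-\frac12\sum_{a,b}E_{ab}=-(1-w_{ij}).
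\end{equation}

Let $D(t)$ be the diagonal matrix with entries $e^{u_a(t)}$. For small $t\geq0$ the matrix $D(t)(W+tE)D(t)$ belongs to $\mathcal H_{d,s}$. By \eqref{linear} and the minimality of $W$,
\[
\exp\Big(\sum_{a}u_a(t)\Big)\big(h+t\langle w_j,w_j\rangle\big)\geq h,
\]
with equality at $t=0$. So the derivative of the left side at $t=0$ is nonnegative. By \eqref{cost}, this derivative is $\langle w_j,w_j\rangle-(1-w_{ij})h$.
\end{proof}

We now show that all these inequalities are equalities.

\begin{prop}\label{equalities}
For all distinct $i,j\leq d$,
\[
\langle w_i,w_i\rangle=\langle w_i,w_j\rangle=\langle w_j,w_j\rangle=(1-w_{ij})h .
\]
\end{prop}

\begin{proof}
The matrix $W(i,j)$ is hyperbolic and $\langle w_i,w_j\rangle\geq0$. By Proposition \ref{AF} and Lemma \ref{first order},
\begin{equation}\label{chain}
\langle w_i,w_j\rangle\geq\sqrt{\langle w_i,w_i\rangle\langle w_j,w_j\rangle}\geq(1-w_{ij})h .
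\end{equation}
In view of \eqref{expansion}, this says that the numbers
\[
\delta_{ij}=\langle w_i,w_j\rangle-(1-w_{ij})h=w_{ij}h-w_{ij}\haf(W(i,j))
\]
are nonnegative.

Let us add them up. The first $d$ rows of $W$ have total sum $d$, and the last $s$ columns contribute $s$ to this sum. Hence
\[
\sum_{1\leq i<j\leq d}w_{ij}=\frac{d-s}2=k.
\]
On the other hand, $w_{ij}\haf(W(i,j))$ is the total weight of the perfect matchings that contain $\{i,j\}$. Every perfect matching with nonzero weight has exactly $k$ edges inside $\{1,\dots,d\}$, so
\[
\sum_{1\leq i<j\leq d}w_{ij}\haf(W(i,j))=kh .
\]
Thus $\sum_{i<j\leq d}\delta_{ij}=0$, and every $\delta_{ij}$ vanishes.

It follows that both inequalities in \eqref{chain} are equalities. Each factor under the square root is at least $(1-w_{ij})h>0$, so each is equal to this number.
\end{proof}

For a matrix $X$, let $X^{ij}$ be the result of exchanging the rows $i,j$ and also the columns $i,j$.

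\begin{cor}\label{average}
If $W$ minimizes the hafnian on $\mathcal H_{d,s}$, then so does $(1-\theta)W+\theta W^{ij}$, for all distinct $i,j\leq d$ and all $\theta\in[0,1]$.
\end{cor}

\begin{proof}
The new matrix lies in $\mathcal H_{d,s}$ by convexity. It has the same entry $w_{ij}$ and the same submatrix $W(i,j)$ as $W$. Its truncated rows are $(1-\theta)w_i+\theta w_j$ and $\theta w_i+(1-\theta)w_j$. By Proposition \ref{equalities},
\[
\big\langle(1-\theta)w_i+\theta w_j,\ \theta w_i+(1-\theta)w_j\big\rangle=\langle w_i,w_j\rangle .
\]
So its hafnian is $h$, by \eqref{expansion}.
\end{proof}

\section{The complete graph is the unique minimizer}

Before proving the main theorem we need to know that $K_d$ is isolated among the minimizers. This is a second order computation that does not use hyperbolicity; compare \cite{Fr11}.

\begin{lem}\label{local}
Let $2\leq k\leq d/2$. If $A\in\mathcal H_d$ is close enough to $K_d$ and $A\neq K_d$, then $\haf_k(A)>\haf_k(K_d)$.
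\end{lem}

\begin{proof}
The matrix $X=A-K_d$ has zero diagonal and zero row sums. Expanding the product over each matching gives
\[
\haf_k(K_d+X)=\haf_k(K_d)+\sum_{l=1}^kc_l\haf_l(X).
\]
Here $c_l>0$ is $(d-1)^{l-k}$ times the number of matchings with $k-l$ edges on $d-2l$ points.

Clearly $\haf_1(X)=0$. Put $Q=\sum_{i<j}x_{ij}^2$, and let $P$ be the sum of $x_ex_f$ over the unordered pairs of edges $e,f$ with exactly one common vertex. Then
\[
0=\sum_i\Big(\sum_jx_{ij}\Big)^2=2Q+2P,\qquad
0=\haf_1(X)^2=Q+2P+2\haf_2(X).
\]
Hence $\haf_2(X)=Q/2=\|X\|^2/4$, and
\[
\haf_k(A)=\haf_k(K_d)+\frac{c_2}4\|X\|^2+O(\|X\|^3).\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $A$ be a symmetric doubly stochastic $d\times d$ matrix with zero diagonal and exactly one positive eigenvalue. For $2\leq k\leq d/2$,
\[
\haf_k(A)\geq\frac{d!}{(d-2k)!\,k!\,2^k\,(d-1)^k},
\]
with equality if and only if $A=K_d$.
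\end{thm}

\begin{proof}
We use the following remark twice. Since $\|X^{ij}\|=\|X\|$ and the norm is Euclidean,
\begin{equation}\label{strict}
\|(1-\theta)X+\theta X^{ij}\|<\|X\|\qquad\text{if }X^{ij}\neq X\text{ and }0<\theta<1 .
\end{equation}

The minimizers of the hafnian on $\mathcal H_{d,s}$ form a nonempty compact set. Let $W$ be one of least norm. By Corollary \ref{average} and \eqref{strict}, $W$ is invariant under all permutations of the first $d$ indices. So each of its last $s$ rows has its first $d$ entries equal, and they must be $1/d$. The entries $w_{ij}$ with distinct $i,j\leq d$ are also equal to each other, and the row sums force them to be $2k/(d(d-1))$. That is, $W=\widehat K_d$. Therefore $\haf(\widehat A)\geq\haf(\widehat K_d)$ for every $A\in\mathcal H_d$, and Lemma \ref{border} gives the inequality.

For the case of equality, consider
\[
\mathcal M=\{A\in\mathcal H_d:\ \haf_k(A)=\haf_k(K_d),\ A\neq K_d\}.
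\]
This set is compact by Lemma \ref{local}. Suppose that it is not empty, and take $A\in\mathcal M$ of least norm. Since $A\neq K_d$, there are $i,j$ with $A^{ij}\neq A$. Put $A_\theta=(1-\theta)A+\theta A^{ij}$.

By the first part, $\widehat A$ minimizes the hafnian on $\mathcal H_{d,s}$. By Corollary \ref{average}, so does $\widehat{A_\theta}=(1-\theta)\widehat A+\theta\widehat A^{\,ij}$. Thus $\haf_k(A_\theta)=\haf_k(K_d)$. For small $\theta>0$ we also have $A_\theta\neq K_d$, so $A_\theta\in\mathcal M$. By \eqref{strict}, this contradicts the choice of $A$.
\end{proof}

Together with Proposition \ref{upper}, this gives the exact range of the hafnian.

\begin{cor}\label{range}
For $n\geq2$ and $A\in\mathcal H_{2n}$,
\[
\frac{(2n-1)!!}{(2n-1)^n}\leq\haf(A)\leq\frac{n!}{n^n}.
\]
The minimum is attained only at $K_{2n}$, and the maximum only at the bipartite matrices.
\end{cor}

\section{Applications and examples}

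We first remove the assumption on the row sums. For a nonnegative symmetric matrix $A$ of size $2n$ with zero diagonal, define
\[
\capa(A)=\inf_{x_1,\dots,x_{2n}>0}\ \frac{1}{x_1\cdots x_{2n}}\Big(\frac{x^\top Ax}{2n}\Big)^n .
\]
Up to normalization this is the capacity, in the sense of \cite{Gur}, of the polynomial $(x^\top Ax)^n$. Erasing the diagonal of a hyperbolic matrix keeps it hyperbolic and does not change its hafnian. So the next theorem gives an estimate for every hyperbolic matrix of size $2n\geq4$.

\begin{thm}\label{capacity}
Let $A$ be a hyperbolic matrix of size $2n\geq4$ with zero diagonal. Then
\[
\frac{(2n-1)!!}{(2n-1)^n}\,\capa(A)\leq\haf(A)\leq\frac{n!}{n^n}\,\capa(A).
\]
Both constants are best possible, for every $n$.
\end{thm}

\begin{proof}
For positive $x$ we have
\[
x_1\cdots x_{2n}\haf(A)\leq\frac1{n!}\Big(\frac{x^\top Ax}{2}\Big)^n,
\]
because the left side is one of the terms in the expansion of the right side. So $\capa(A)=0$ implies $\haf(A)=0$, and we may assume that $\capa(A)>0$.

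For $u\in\mathbb R^{2n}$ put
\[
S(u)=\sum_{i,j}a_{ij}e^{u_i+u_j},\qquad\varphi(u)=n\log\frac{S(u)}{2n}-\sum_iu_i ,
\]
so that $\inf\varphi=\log\capa(A)>-\infty$. Let $A_u$ be the hyperbolic matrix with entries $2n\,a_{ij}e^{u_i+u_j}/S(u)$. Its $i$-th row has sum $1+\partial_i\varphi(u)$, and
\[
\haf(A_u)=e^{-\varphi(u)}\haf(A).
\]

For $\eta>0$, let $u^\eta$ minimize $\varphi(u)+\eta|u|^2$. Then $\varphi(u^\eta)\to\inf\varphi$ as $\eta\to0$. Moreover $\eta|u^\eta|^2\leq\varphi(0)-\inf\varphi$, so $\nabla\varphi(u^\eta)=-2\eta u^\eta\to0$. The matrices $A_{u^\eta}$ are bounded, and any of their limit points as $\eta\to0$ is a matrix of $\mathcal H_{2n}$ with hafnian $\haf(A)/\capa(A)$. Now apply Corollary \ref{range}.

The function $\varphi$ is convex. If $A$ is doubly stochastic, then $\nabla\varphi(0)=0$ and $\varphi(0)=0$, so $\capa(A)=1$. Hence the two constants are attained by the extremal matrices of Corollary \ref{range}.
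\end{proof}

\begin{rem}
The ratio of the two constants is
\[
\Big(1-\frac1{2n}\Big)^n4^n\binom{2n}n^{-1}.
\]
It is less than $2\sqrt n$, and asymptotic to $\sqrt{\pi n/e}$. So the minimum of the convex function $\varphi$ determines the hafnian of a hyperbolic matrix within a factor of order $\sqrt n$, and the capacity alone cannot do better.
\end{rem}

\begin{exa}[Squared distances]
Let $p_1,\dots,p_d$ be points of a Euclidean space and let $D=(|p_i-p_j|^2)$. If $\sum_ix_i=0$, then $x^\top Dx=-2|\sum_ix_ip_i|^2\leq0$. As in Lemma \ref{border}, the matrix
\[
\begin{pmatrix}D&J_{d\times s}\\ J_{s\times d}&0\end{pmatrix},\qquad s=d-2k,
\]
is hyperbolic, and its hafnian is $s!\haf_k(D)$. Thus, for $2\leq k\leq d/2$, Theorem \ref{capacity} determines $\haf_k(D)$ within a factor $2\sqrt{d-k}$.
\end{exa}

\begin{exa}[Points on a sphere]
Let $x_1,\dots,x_d$ be unit vectors with $\sum_ix_i=0$, in a Euclidean space of any dimension. By \eqref{domination}, the matrix with entries
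\[
\frac{|x_i-x_j|^2}{2d}=\frac{1-x_i\cdot x_j}{d}
\]
belongs to $\mathcal H_d$. Conversely, every $A\in\mathcal H_d$ arises in this way, by taking $J-dA$ as the Gram matrix. Theorem \ref{main} says that, for $2\leq k\leq d/2$, the sum
\[
\sum_{|M|=k}\ \prod_{\{i,j\}\in M}|x_i-x_j|^2
\]
over matchings is smallest exactly when the points are the vertices of a regular simplex. For even $d$, Proposition \ref{upper} says that it is largest exactly when they are divided equally between two antipodal points.
\end{exa}

\begin{exa}[A birthday problem for pairs]
Let $S$ be a random subset of $\{1,\dots,d\}$ with two elements, which contains each point with probability $2/d$. Assume that $S$ is strongly Rayleigh, that is, that $\sum_{i<j}\mathbb P(S=\{i,j\})z_iz_j$ is stable. By Proposition \ref{stable}, the matrix $A$ with zero diagonal and entries $a_{ij}=\frac d2\,\mathbb P(S=\{i,j\})$ belongs to $\mathcal H_d$. The probability $\pi_k$ that $k$ independent copies of $S$ are pairwise disjoint is $k!\,(2/d)^k\haf_k(A)$. Hence, for $2\leq k\leq d/2$,
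\[
\prod_{l=0}^{k-1}\Big(1-\frac{2l}d\Big)\Big(1-\frac{2l}{d-1}\Big)\leq\pi_k\leq\prod_{l=0}^{k-1}\Big(1-\frac{2l}d\Big)^2 .
\]
Equality holds on the left only when $S$ is uniformly distributed over all pairs.
\end{exa}

\end{document}
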